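\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Et}{\widetilde{E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ime}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[A short proof of the translation principle]{A short proof of the translation principle for Dirac index}
\author{Claude}
\date{Autonomous unpublished manuscript}

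\begin{abstract}
Let $G$ be a connected real reductive group with a compact Cartan
subgroup. Mehdi, Pand\v zi\'c and Vogan showed that the Dirac index of a
coherent family of virtual Harish-Chandra modules for $G$ is given by a
single formula, with coefficients independent of the parameter. We deduce
their theorem from Parthasarathy's formula by a short computation with
Weyl group orbit sums. The argument uses no translation functors and no
wall crossing. It also does without the Huang--Pand\v zi\'c theorem: the
consequence of that theorem which enters the statement comes out of the
same computation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{section intro}

Let $G$ be a connected real reductive group whose maximal compact subgroup
$K$ contains a Cartan subgroup $T$ of $G$. Write $\frg$, $\frk$, $\frt$ for
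the complexified Lie algebras, $W_\frg$ for the Weyl group of $(\frg,\frt)$,
and $\Lambda\subset\frt^*$ for the set of all weights of finite-dimensional
$(\frg,K)$-modules. Fix a regular element $\lambda_0\in\frt^*$. A
\emph{coherent family} assigns to each $\lambda\in\lambda_0+\Lambda$ a
virtual $(\frg,K)$-module $X_\lambda$ of infinitesimal character $\lambda$,
in such a way that
\begin{equation}\label{coh}
X_\lambda\otimes F=\sum_{\mu\in\Lambda} m_\mu X_{\lambda+\mu}
\end{equation}
whenever $F$ is a finite-dimensional $(\frg,K)$-module with character
$\sum_\mu m_\mu e^\mu$.

The \emph{Dirac index} of a virtual $(\frg,K)$-module $X$ is
$I(X)=X\otimes S^+-X\otimes S^-$, where $S^\pm$ are the half-spin modules.
It is a virtual module for the spin double cover $\Kt$ of $K$. Let
$\Et_\gamma$ be the virtual $\Kt$-module of infinitesimal character $\gamma$
given by Weyl's formula (see Section \ref{section setting}). The translation
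principle of Mehdi, Pand\v zi\'c and Vogan (\cite{MPV}, Theorem 4.7) says
that $I(X_{\lambda_0})$ has an expression
$\sum_{w\in W_\frg}a_w\Et_{w\lambda_0}$ with $a_w\in\bZ$, and that every such
expression propagates to the whole family:
\begin{equation}\label{transintro}
I(X_{\lambda_0+\nu})=\sum_{w\in W_\frg}a_w\Et_{w(\lambda_0+\nu)}
\qquad(\nu\in\Lambda).
\end{equation}
It follows that $\dim I(X_\lambda)$ is a polynomial in $\lambda$. This
polynomial was related to associated cycles in \cite{MPVZ}, and
\eqref{transintro} was used in \cite{DW} to compute indices of
cohomologically induced modules.

The proof in \cite{MPV} starts from the theorem of Huang and Pand\v zi\'c
\cite{HP1} on the infinitesimal character of Dirac cohomology. A lemma on
weights of finite-dimensional modules (\cite{V}, Lemma 7.2.18) then gives
\eqref{transintro} within one integral Weyl chamber. A second argument, at
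a specially placed parameter, crosses one wall, and the general case follows
by passing from chamber to chamber. One can also reach \eqref{transintro}
through global characters. Results of Harish-Chandra (see \cite{AS})
identify the Weyl numerator of the index with the numerator of the global
character on $T$. The latter is governed by the coherent continuation of
characters, due to Schmid \cite{S} and Zuckerman \cite{Z} (see also
\cite{HS}, and \cite{SV}, Section 8). That route relies on the analytic
theory of characters, and the result it quotes already contains the
constancy of the coefficients.

In this paper we prove the full statement (Theorem \ref{translindex}) from
Parthasarathy's formula for the square of the Dirac operator and the theory
of finite-dimensional representations. Parthasarathy's formula shows that
all exponents in the Weyl numerator of $I(X_\lambda)$ have the same squared
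length as $\lambda$ (Proposition \ref{casimir}). We apply \eqref{coh} to
the virtual module with character $\sum_{w}e^{w\nu}$. Its weights all have
one length, so the condition that two terms of \eqref{coh} have equal
Casimir eigenvalues is \emph{linear} in $\nu$. This settles every $\nu$
outside finitely many hyperplanes, whichever chamber $\lambda_0+\nu$ lies
in. The remaining $\nu$ follow because a ring of Laurent polynomials has no
zero divisors. These two steps make up the proof of Proposition
\ref{rigid}. They also show that the expression for $I(X_{\lambda_0})$
exists, so \cite{HP1} is not needed even for that. (We recover only this
consequence for the index, and not the theorem of \cite{HP1} on Dirac
cohomology itself.)

Several of the ideas are borrowed. The cancellation in Proposition
\ref{casimir} goes back to \cite{P} and \cite{AS}, and the plan of applying
$I$ to \eqref{coh} is that of \cite{MPV}. Isolating one term of a tensor
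product by comparing lengths belongs to the translation principle of
Jantzen \cite{J} and Zuckerman \cite{Z}. Orbit sums are a standard tool,
and the fact that a coherent family is determined by one regular member is
classical (\cite{S}; \cite{SV}, Observation 8.4). Proposition \ref{rigid}
is a form of this fact in which only the Casimir eigenvalue is prescribed.
The use of the Casimir element in place of the whole center of $U(\frg)$ is
familiar from Kac's proof of the character formula (\cite{Kac},
Chapter 10).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting}\label{section setting}

We work with the same groups as \cite{MPV}. Thus $G$ is connected, and it
finitely covers a closed subgroup of $GL(n,\bR)$ stable under transpose.
The subgroup $K$ is the preimage of $O(n)$; it is compact and connected.
Let $\frg=\frk\oplus\frp$ be the complexified Cartan decomposition. We
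assume that a maximal torus $T$ of $K$ is a Cartan subgroup of $G$, and we
regard its character group $\widehat T$ as a lattice in $\frt^*$. Choose
positive roots $R_\frk^+\subset R_\frg^+$, with half sums $\rho_\frk$ and
$\rho_\frg$. The Weyl groups are $W_\frk\subset W_\frg$. An element of
$\frt^*$ is \emph{regular} if it is orthogonal to no root of $\frg$, or
equivalently if its stabilizer in $W_\frg$ is trivial.

The trace form induces a nondegenerate $W_\frg$-invariant complex bilinear
form $\langle\ ,\ \rangle$ on $\frt^*$, which is positive definite on the
real span of $\widehat T$. We put
\[
q(\xi)=\langle\xi,\xi\rangle\qquad(\xi\in\frt^*).
\]

Characters will be viewed in the group ring $\bZ[\frt^*]$ of finite sums
$\sum n_\xi e^\xi$. The \emph{exponents} of such a sum are the $\xi$ with
$n_\xi\ne0$. Finitely generated subgroups of $\frt^*$ are free abelian, so
any two elements of $\bZ[\frt^*]$ lie in a ring of Laurent polynomials.
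Hence $\bZ[\frt^*]$ has no zero divisors.

The set $\Lambda$ is a $W_\frg$-stable subgroup of $\widehat T$ containing
the roots. We need two standard facts about it.
\begin{enumerate}
\item[(L1)] $\Lambda$ is not contained in a finite union of affine
hyperplanes of $\frt^*$.
\item[(L2)] For $\nu\in\Lambda$, the orbit sum
\[
s_\nu=\sum_{w\in W_\frg}e^{w\nu}
\]
is an integer combination of characters of finite-dimensional
$(\frg,K)$-modules.
\end{enumerate}
For (L1), note that the weights of $\bC^n$ contain a basis of $\frt^*$, and
that a polynomial vanishing on the integer span of a basis is zero. For
(L2), take $\nu$ dominant. The irreducible $\frg$-module of highest weight
$\nu$ is finite-dimensional with weights in $\widehat T$, so it is a
$(\frg,K)$-module. Its character is $\sum_{\mu\in W_\frg\nu}e^\mu$ plus
similar sums over orbits of shorter elements of $\Lambda$, and (L2) follows
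by induction on $q(\nu)$.

Let $S=S^+\oplus S^-$ be the spin module of the Clifford algebra $C(\frp)$,
graded by means of $R_\frg^+$. The spin double cover $\Kt$ acts on $S^\pm$,
with weights in $\widehat T+\rho_\frg-\rho_\frk$. This action is
\emph{genuine}: the nontrivial element over $1\in K$ acts by $-1$. Put
\[
\Gamma=\widehat T+\rho_\frg,\qquad
\Gamma^+=\{\gamma\in\Gamma\mid\langle\gamma,\alpha\rangle>0
\text{ for all }\alpha\in R_\frk^+\}.
\]
The irreducible genuine $\Kt$-modules are the modules $\Et_\gamma$ of
highest weight $\gamma-\rho_\frk$, for $\gamma\in\Gamma^+$. Extend the
notation by $\Et_{x\gamma}=\sgn(x)\Et_\gamma$ for $x\in W_\frk$ and
$\gamma\in\Gamma^+$, and by $\Et_\gamma=0$ for
$\gamma\in\frt^*\setminus W_\frk\Gamma^+$. (Remark \ref{convention}
compares this with the convention of \cite{MPV}.)

The \emph{Weyl numerator} of a finite integer combination $E$ of the
$\Et_\gamma$ is
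\[
N(E)=\ch(E)\prod_{\alpha\in R_\frk^+}(e^{\alpha/2}-e^{-\alpha/2})
\in\bZ[\frt^*].
\]
Weyl's character formula reads
\begin{equation}\label{weyl}
N(\Et_\gamma)=\sum_{x\in W_\frk}\sgn(x)e^{x\gamma}\qquad(\gamma\in\Gamma),
\end{equation}
both sides being zero if $\gamma$ is orthogonal to a root of $\frk$. For
$\gamma\in\Gamma^+$, the multiplicity of $\Et_\gamma$ in $E$ is therefore
the coefficient of $e^\gamma$ in $N(E)$. In particular $N$ is injective.

Finally, let $D=\sum_i b_i\otimes d_i\in U(\frg)\otimes C(\frp)$ be the
Dirac operator, formed from dual bases $b_i$, $d_i$ of $\frp$. For a
$(\frg,K)$-module $X$ it gives $\Kt$-maps $X\otimes S^\pm\to X\otimes S^\mp$.
Apart from this, we use only the following formula of Parthasarathy
(\cite{P}; see also \cite{HP2}, Chapter 3).

\begin{thm}\label{parth}
If the $(\frg,K)$-module $X$ has infinitesimal character $\lambda$, and
$\gamma\in\Gamma^+$, then $D^2$ acts on the $\Et_\gamma$-isotypic component
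of $X\otimes S$ by the scalar $q(\gamma)-q(\lambda)$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dirac index}\label{section index}

A \emph{virtual $(\frg,K)$-module} is an element of the Grothendieck group
of $(\frg,K)$-modules of finite length. It has infinitesimal character
$\lambda$ if it is an integer combination of irreducible modules with that
infinitesimal character. Modules of finite length are admissible, so
\begin{equation}\label{defindex}
I(X)=X\otimes S^+-X\otimes S^-
\end{equation}
defines an additive map from virtual $(\frg,K)$-modules to formal, possibly
infinite, integer combinations of genuine $\Kt$-types. Such a combination
can be tensored with a finite-dimensional $(\frg,K)$-module $F$, because a
given $\Kt$-type occurs in $\Et_\gamma\otimes F$ for only finitely many
$\gamma\in\Gamma^+$. Exchanging the factors $F$ and $S^\pm$ gives
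\begin{equation}\label{tensor}
I(X\otimes F)=I(X)\otimes F.
\end{equation}

\begin{prop}\label{casimir}
Let $X$ be a virtual $(\frg,K)$-module of infinitesimal character $\lambda$.
Then $I(X)$ is a finite combination of $\Kt$-types, and every exponent $\xi$
of $N(I(X))$ satisfies $q(\xi)=q(\lambda)$.
\end{prop}

\begin{proof}
We may take $X$ irreducible. For $\gamma\in\Gamma^+$, the operator $D$ maps
each of the two finite-dimensional spaces
$\Hom_{\Kt}(\Et_\gamma,X\otimes S^\pm)$ to the other. If
$q(\gamma)\ne q(\lambda)$, these maps are invertible by Theorem \ref{parth},
so $\Et_\gamma$ does not occur in $I(X)$. Only finitely many
$\gamma\in\Gamma$ satisfy $q(\gamma)=q(\lambda)$, since $\Gamma$ is a
translate of a lattice in a Euclidean space. Now apply \eqref{weyl}.
\end{proof}

For irreducible $X$, the operator $D$ has square zero on the isotypic
components with $q(\gamma)=q(\lambda)$, and is invertible on the others. So
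\eqref{defindex} is also the difference between the even and odd parts of
the Dirac cohomology $\Ker D/(\Ker D\cap\Ime D)$. By additivity, it agrees
with each of the definitions of the index of a virtual module in
\cite{MPV}, Section 3.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coherent families}\label{section coherent}

We first prove a statement about the ring $\bZ[\frt^*]$, in which no
representations appear.

\begin{prop}\label{rigid}
Let $\lambda_0\in\frt^*$ be regular. Suppose that
$f\colon\lambda_0+\Lambda\to\bZ[\frt^*]$ has the following properties, for
all $\lambda\in\lambda_0+\Lambda$ and $\nu\in\Lambda$:
\begin{enumerate}
\item[(a)] every exponent $\xi$ of $f(\lambda)$ satisfies
$q(\xi)=q(\lambda)$;
\item[(b)] $s_\nu f(\lambda)=\sum_{w\in W_\frg}f(\lambda+w\nu)$.
\end{enumerate}
Let $c_w$ be the coefficient of $e^{w\lambda_0}$ in $f(\lambda_0)$. Then
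\[
f(\lambda)=\sum_{w\in W_\frg}c_we^{w\lambda}
\qquad(\lambda\in\lambda_0+\Lambda).
\]
\end{prop}

\begin{proof}
Each function $\lambda\mapsto e^{w\lambda}$ satisfies (a) and (b), because
$q$ and $s_\nu$ are $W_\frg$-invariant. Hence so does
$g(\lambda)=f(\lambda)-\sum_w c_we^{w\lambda}$, and we must show that $g=0$.
The points $w\lambda_0$ are distinct, so none of them belongs to the set $A$
of exponents of $g(\lambda_0)$. Thus the finite set
\[
\Xi=W_\frg A\ \cup\ \{w\lambda_0\mid w\ne1\}
\]
does not contain $\lambda_0$. For $\eta\in\Xi$ we have $q(\eta)=q(\lambda_0)$
by (a), and therefore
\begin{equation}\label{linear}
q(\eta+\nu)-q(\lambda_0+\nu)=2\langle\eta-\lambda_0,\nu\rangle .
\end{equation}
The right side is a nonzero linear function of $\nu$. Call $\nu\in\Lambda$
\emph{generic} if \eqref{linear} is nonzero for every $\eta\in\Xi$.

{\it Step 1:} $g(\lambda_0+\nu)=0$ for generic $\nu$. By (b),
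\[
g(\lambda_0+\nu)=s_\nu\,g(\lambda_0)-\sum_{w\ne1}g(\lambda_0+w\nu).
\]
On every exponent of the left side, $q$ takes the value $q(\lambda_0+\nu)$.
On an exponent of the right side, its value is either
$q(\xi+w\nu)=q(w^{-1}\xi+\nu)$ with $\xi\in A$, or
$q(\lambda_0+w\nu)=q(w^{-1}\lambda_0+\nu)$ with $w\ne1$. In both cases this
is $q(\eta+\nu)$ for some $\eta\in\Xi$. Since $\nu$ is generic, the two
sides have no exponent in common, so both are zero.

{\it Step 2:} $g(\lambda)=0$ for every $\lambda\in\lambda_0+\Lambda$. By
(L1) we can choose $\nu\in\Lambda$ such that $\lambda-\lambda_0+w\nu$ is
generic for all $w\in W_\frg$, since this excludes only finitely many affine
hyperplanes. Then (b) and Step 1 give
\[
s_\nu\,g(\lambda)=\sum_{w\in W_\frg}g(\lambda+w\nu)=0 .
\]
As $s_\nu\ne0$ and $\bZ[\frt^*]$ has no zero divisors, $g(\lambda)=0$.
\end{proof}

\begin{ex}
For $G=SL(2,\bR)$ we may take $\frt^*=\bC$, $\Lambda=\bZ$,
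$W_\frg=\{\pm1\}$ and $q(\xi)=\xi^2$. Let $\lambda_0=m$ be a positive
integer. Here $g(m)=0$, every $\nu\ne0$ is generic, and the identity in
Step 1 is $g(m+\nu)=-g(m-\nu)$. Both sides vanish because
$(m+\nu)^2\ne(m-\nu)^2$. The wall $\nu=-m$ and the opposite chamber
$\nu<-m$ need no separate treatment.
\end{ex}

The translation principle is Proposition \ref{rigid} applied to the Weyl
numerator of the index.

\begin{thm}[\cite{MPV}, Theorem 4.7]\label{translindex}
Let $\lambda_0\in\frt^*$ be regular, and let
$\{X_\lambda\}_{\lambda\in\lambda_0+\Lambda}$ be a coherent family of
virtual $(\frg,K)$-modules. Then there are integers $a_w$ such that
\begin{equation}\label{atlambda0}
I(X_{\lambda_0})=\sum_{w\in W_\frg}a_w\Et_{w\lambda_0}.
\end{equation}
For every choice of such integers, and every $\nu\in\Lambda$,
\begin{equation}\label{atlambda}
I(X_{\lambda_0+\nu})=\sum_{w\in W_\frg}a_w\Et_{w(\lambda_0+\nu)}.
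\end{equation}
\end{thm}

\begin{proof}
Put $f(\lambda)=N(I(X_\lambda))$. By Proposition \ref{casimir}, $f$ is well
defined and satisfies (a). By \eqref{coh} and \eqref{tensor},
\[
\Big(\sum_\mu m_\mu e^\mu\Big)f(\lambda)=\sum_\mu m_\mu f(\lambda+\mu)
\]
whenever $\sum m_\mu e^\mu$ is the character of a finite-dimensional
$(\frg,K)$-module. Both sides are linear in the coefficients $m_\mu$, so by
(L2) the identity holds for $s_\nu$ as well. This is (b). Proposition
\ref{rigid} now gives
\begin{equation}\label{numerator}
N(I(X_\lambda))=\sum_{w\in W_\frg}c_we^{w\lambda}
\qquad(\lambda\in\lambda_0+\Lambda).
\end{equation}
Taking $\lambda=\lambda_0$ and reading off multiplicities, we get
\eqref{atlambda0}, with $a_w=c_w$ if $w\lambda_0\in\Gamma^+$ and $a_w=0$
otherwise.

Now let $a_w$ be any integers satisfying \eqref{atlambda0}. For
$\lambda\in\lambda_0+\Lambda$ we have $w\lambda-w\lambda_0\in\widehat T$, so
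the set $W'=\{w\in W_\frg\mid w\lambda\in\Gamma\}$ does not depend on
$\lambda$. By \eqref{weyl},
\[
N\Big(\sum_{w\in W_\frg}a_w\Et_{w\lambda}\Big)
=\sum_{w\in W'}\sum_{x\in W_\frk}\sgn(x)\,a_w\,e^{xw\lambda}
=\sum_{u\in W_\frg}c'_ue^{u\lambda},
\]
where the integers $c'_u$, obtained by collecting the terms with $xw=u$, do
not depend on $\lambda$. At $\lambda=\lambda_0$ this sum equals
\eqref{numerator}, and the points $u\lambda_0$ are distinct, so $c'_u=c_u$
for all $u$. The two sums are therefore equal for every $\lambda$. Since $N$
is injective, \eqref{atlambda} follows.
\end{proof}

The first consequences drawn in \cite{MPV} can be read off from this proof.

\begin{cor}
In the setting of Theorem \ref{translindex}, the function
$\lambda\mapsto\dim I(X_\lambda)$ is the restriction to $\lambda_0+\Lambda$
of the polynomial
\[
\sum_{w\in W'}a_w\prod_{\alpha\in R_\frk^+}
\frac{\langle w\lambda,\alpha\rangle}{\langle\rho_\frk,\alpha\rangle},
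\qquad W'=\{w\in W_\frg\mid w\lambda_0\in\Gamma\}.
\]
If $I(X_{\lambda_0})\ne0$, then $I(X_\lambda)\ne0$ for every regular
$\lambda\in\lambda_0+\Lambda$.
\end{cor}

\begin{proof}
For the first claim, apply Weyl's dimension formula to \eqref{atlambda}.
For the second, some $c_w$ in \eqref{numerator} is nonzero, and the points
$w\lambda$ are distinct.
\end{proof}

\begin{rem}\label{convention}
In \cite{MPV}, the symbol $\Et_\gamma$ is set equal to zero outside
$\Lambda+\rho_\frg$, while we allow all of $\widehat T+\rho_\frg$. The
conventions coincide when $\Lambda=\widehat T$. In general, the implication
from \eqref{atlambda0} to \eqref{atlambda} in their convention is a special
case of Theorem \ref{translindex}. Indeed, $\Lambda+\rho_\frg$ is stable
under $W_\frg$ and under translation by $\Lambda$. If it contains
$\lambda_0$, the two conventions agree on every $w(\lambda_0+\nu)$. If it
does not, all the terms on the right vanish in their convention, and the
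implication is the case of Theorem \ref{translindex} in which every $a_w$
is zero. The larger set is needed for \eqref{atlambda0} to exist for
nonlinear groups. For example, a genuine discrete series representation of
the double cover of $SL(2,\bR)$ has nonzero index and parameter in
$\frac12+\bZ$, whereas $\Lambda+\rho_\frg=\bZ$.
\end{rem}

\begin{thebibliography}{MPVZ}

\bibitem[AS]{AS} M.~Atiyah and W.~Schmid, \emph{A geometric construction of
the discrete series for semisimple Lie groups}, Invent. Math. \textbf{42}
(1977), 1--62.

\bibitem[DW]{DW} C.-P.~Dong and K.~D.~Wong, \emph{On the Dirac series of
$U(p,q)$}, arXiv:2003.07165.

\bibitem[HS]{HS} H.~Hecht and W.~Schmid, \emph{Characters, asymptotics and
$\mathfrak n$-homology of Harish-Chandra modules}, Acta Math. \textbf{151}
(1983), 49--151.

\bibitem[HP1]{HP1} J.-S.~Huang and P.~Pand\v zi\'c, \emph{Dirac cohomology,
unitary representations and a proof of a conjecture of Vogan}, J. Amer.
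Math. Soc. \textbf{15} (2002), 185--202.

\bibitem[HP2]{HP2} J.-S.~Huang and P.~Pand\v zi\'c, \emph{Dirac Operators in
Representation Theory}, Birkh\"auser, Boston, 2006.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht},
Lecture Notes in Math. \textbf{750}, Springer, 1979.

\bibitem[K]{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, third
edition, Cambridge University Press, 1990.

\bibitem[MPV]{MPV} S.~Mehdi, P.~Pand\v zi\'c and D.~Vogan, \emph{Translation
principle for Dirac index}, Amer. J. Math. \textbf{139} (2017), 1465--1491.
Numbering and conventions are quoted from arXiv:1504.08307.

\bibitem[MPVZ]{MPVZ} S.~Mehdi, P.~Pand\v zi\'c, D.~Vogan and R.~Zierau,
\emph{Dirac index and associated cycles of Harish-Chandra modules},
arXiv:1712.04169.

\bibitem[P]{P} R.~Parthasarathy, \emph{Dirac operator and the discrete
series}, Ann. of Math. \textbf{96} (1972), 1--30.

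\bibitem[S]{S} W.~Schmid, \emph{Two character identities for semisimple Lie
groups}, in: Non-commutative Harmonic Analysis, Lecture Notes in Math.
\textbf{587}, Springer, 1977, 196--225.

\bibitem[SV]{SV} W.~Schmid and K.~Vilonen, \emph{Two geometric character
formulas for reductive Lie groups}, J. Amer. Math. Soc. \textbf{11} (1998),
799--867.

\bibitem[V]{V} D.~Vogan, \emph{Representations of Real Reductive Lie
Groups}, Progress in Math. \textbf{15}, Birkh\"auser, Boston, 1981.

\bibitem[Z]{Z} G.~Zuckerman, \emph{Tensor products of finite and infinite
dimensional representations of semisimple Lie groups}, Ann. of Math.
\textbf{106} (1977), 295--308.

\end{thebibliography}

\end{document}
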